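\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue!80!black,citecolor=blue!80!black,urlcolor=blue!80!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{axiom-ce}{Component Efficiency (\textbf{CE})}
\newtheorem*{axiom-bc}{Balanced Contributions (\textbf{BC})}
\newtheorem*{axiom-f}{Fairness (\textbf{F})}
\newtheorem*{axiom-s}{Symmetry (\textbf{S})}

\newcommand{\bce}{\mathrm{BCE}}
\newcommand{\HH}{\mathcal{H}}

\tikzset{player/.style={circle, draw, thick, fill=white, inner sep=0pt, minimum size=18pt, font=\small}}

\begin{document}

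\title{Dividends and Balanced Contributions\\ in Networks with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In networks with externalities, exactly one allocation rule satisfies component efficiency and balanced contributions: the BCE rule of Huettner (2026).
The original existence proof solves the equations on a spanning tree and recovers the other links from an alternating identity on cycles.
We give a short proof that uses neither cycles nor alternating sums.
Each network pays equal dividends within each of its components, and a player collects the dividends of the subnetworks induced by coalitions containing her.
Two linked players then lose the very same dividends from each other's withdrawal.
The construction supplies the dividend representation that Huettner left open, and we also derive a closed formula for the rule.
\end{abstract}

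%% ============================================================
\section{Introduction}\label{sec:intro}
%% ============================================================

\citet{myerson1977} showed that, for TU games played on a network, a single allocation rule distributes the worth of each component among its members and is \emph{fair}: cutting a link affects its two ends equally.
\citet{myerson1980} reached the same rule through \emph{balanced contributions}, which compares what two players lose when the other gives up all her links.
The two routes still agree when the worth of a component depends on its internal links \citep{jackson1996,slikker2007}.

They separate once worth may also depend on links in other components.
For this model, \citet{navarro2007} proved that there is a unique component-efficient and fair rule, the FCE rule.
\citet[Theorem~3]{huettner2026} proved that there is a unique component-efficient rule with balanced contributions on every link, the BCE rule, and that the two rules differ.

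The difficult part of Huettner's theorem is existence.
His construction enforces balanced contributions along a spanning forest.
Each remaining link closes a cycle and is handled by induction through a \emph{cycle-sum identity}, a signed sum over the links of the cycle and subsets of its players, which is verified by comparing coefficients.
We know of no other proof.

This note proves the full theorem (Theorem~\ref{thm:main}) by treating all links alike.
Let every network pay a dividend to each player, the same amount to all members of a component.
At the network~$g$, let player~$i$ collect the dividends of the distinct subnetworks induced by coalitions that contain her.
If her neighbor~$j$ withdraws, she loses the dividends of the subnetworks induced by coalitions containing both $i$ and~$j$.
Player~$j$ loses those of the same subnetworks if $i$ withdraws.
In each of these subnetworks $i$ and~$j$ are linked, so the two losses agree term by term.
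Balanced contributions therefore holds whatever the sizes of the dividends, and we are free to choose them, one network at a time, to meet component efficiency.
Figure~\ref{fig:intro} shows the outcome for Huettner's introductory example.

\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[every node/.style={font=\small}]
		\foreach \k/\pos in {a/0, b/3.8, c/7.6, d/11.4} {
			\node[player] (\k1) at (\pos,1) {$1$};
			\node[player] (\k2) at (\pos+1.5,1) {$2$};
			\node[player] (\k3) at (\pos+0.75,0) {$3$};
		}
		\draw[thick] (b1) -- (b2);
		\draw[thick] (c1) -- (c3);
		\draw[thick] (d1) -- (d2);
		\draw[thick] (d1) -- (d3);
		\node at (12.15,1.7) {$g$};
		\node[align=center] at (0.75,-1) {pays $(0,0,0)$\\ collected by $1,2,3$};
		\node[align=center] at (4.55,-1) {pays $(0,0,1)$\\ collected by $1,2$};
		\node[align=center] at (8.35,-1) {pays $(0,0,0)$\\ collected by $1,3$};
		\node[align=center] at (12.15,-1) {pays $(\tfrac13,\tfrac13,\tfrac13)$\\ collected by $1,2,3$};
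	\end{tikzpicture}
	\caption{The component of player~$3$ is worth~$1$ if the link $\{1,2\}$ is present; all other worths are~$0$. Below each subnetwork of~$g$ are its dividends and the players who collect theirs at~$g$. No coalition containing player~$3$ induces the second network, so at~$g$ its dividend goes uncollected. The unit of worth is instead paid out by $g$ itself, in equal shares.}
	\label{fig:intro}
\end{figure}

Recursively defined, equally shared dividends are due to \citet{harsanyi1959,harsanyi1963}.
The closest precedent for our argument is the inductive existence proof for fair rules in \citet{myerson1977}, where each component shares one new amount equally on top of what the smaller networks determine; see also \citet{myerson1980} and \citet{navarro2007}.
For fairness, one sums over all subnetworks.
What we add is the player-dependent family of subnetworks that makes this method work for balanced contributions.
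Our uniqueness and symmetry arguments are the standard ones, as in \citet{myerson1977} and \citet{huettner2026}.

Section~\ref{sec:prelim} fixes notation and axioms.
Section~\ref{sec:main} states the theorem and gives the complete proof, which relies on no outside result.
Section~\ref{sec:properties} records the dividend representation, obtains a closed formula, and compares the construction with the one for fairness.

%% ============================================================
\section{Preliminaries}\label{sec:prelim}
%% ============================================================

The players are $N=\{1,\dots,n\}$.
A \emph{network} $g$ is a set of two-element subsets of~$N$, its \emph{links}.
For $T\subseteq N$, the \emph{induced subnetwork} $g|_T$ consists of the links of~$g$ with both ends in~$T$.
It is again a network on~$N$, in which the players outside~$T$ are isolated.
We denote by $T/g$ the set of components of $g|_T$ that lie in~$T$, so $N/g$ is the set of all components of~$g$.
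The withdrawal of player~$j$ leaves the network $g_{-j}=g|_{N\setminus\{j\}}$.

As in \citet{navarro2007}, a \emph{worth function} $w$ specifies a real number $w(C,g)$ for every network~$g$ and every $C\in N/g$.
No restriction is placed on these numbers, so externalities are arbitrary.
An \emph{allocation rule} $\varphi$ specifies a payoff vector $\varphi(w,g)\in\mathbb{R}^N$ for every $w$ and~$g$.

\subsection{Efficiency and Equal Gains Axioms}

Each axiom below is imposed for all worth functions~$w$ and all networks~$g$.

\begin{axiom-ce}
If $C\in N/g$, then $\sum_{i\in C}\varphi_i(w,g)=w(C,g)$.
\end{axiom-ce}

\begin{axiom-bc}
If $\{i,j\}\in g$, then
\[
	\varphi_i(w,g)-\varphi_i(w,g_{-j})\;=\;\varphi_j(w,g)-\varphi_j(w,g_{-i}).
\]
\end{axiom-bc}

The third axiom appears only in the comparison of Section~\ref{sec:fairness}.

\begin{axiom-f}
If $e=\{i,j\}\in g$, then
\[
	\varphi_i(w,g)-\varphi_i(w,g\setminus\{e\})\;=\;\varphi_j(w,g)-\varphi_j(w,g\setminus\{e\}).
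\]
\end{axiom-f}

%% ============================================================
\section{Main Result}\label{sec:main}
%% ============================================================

We first recall how \citet{huettner2026} defines the BCE rule, so that his theorem can be stated in full.
The spanning trees in that definition play no part in our existence argument.

\subsection{Definition of the BCE rule}

For every network~$g$, choose a \emph{spanning forest}, that is, a rooted spanning tree of each component.
Write $p(j)$ for the parent of a non-root player~$j$.
Payoffs are defined by recursion on the number of links.
On a component $C\in N/g$ with root~$r$, put $\gamma_r=0$ and, moving away from the root,
\begin{equation}\label{eq:offset}
	\gamma_j\;=\;\gamma_{p(j)}+\bce_j(w,g_{-p(j)})-\bce_{p(j)}(w,g_{-j}).
\end{equation}
Both $g_{-p(j)}$ and $g_{-j}$ lack the link $\{j,p(j)\}$, so the payoffs on the right are already known.
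Then set
\begin{equation}\label{eq:tree}
	\bce_i(w,g)\;=\;\gamma_i+\frac{1}{|C|}\Bigl[w(C,g)-\sum_{k\in C}\gamma_k\Bigr]\qquad(i\in C).
\end{equation}
An isolated player~$i$ thus receives $w(\{i\},g)$, which covers the empty network.
The \emph{BCE rule} is the rule obtained when each tree is the breadth-first search tree that starts at $\min C$ and visits neighbors in increasing order.

Although this choice uses the players' names, the rule will turn out to ignore them.
For a permutation $\pi$ of~$N$, let $\pi g=\{\{\pi(i),\pi(j)\}:\{i,j\}\in g\}$, and define $\pi w$ by $(\pi w)(\pi C,\pi g)=w(C,g)$.

\begin{axiom-s}
$\varphi_{\pi(i)}(\pi w,\pi g)=\varphi_i(w,g)$ for all $w$, $g$, $i$, and~$\pi$.
\end{axiom-s}

\subsection{Characterization by \textbf{CE} and \textbf{BC}}

\begin{theorem}[Huettner, 2026]\label{thm:main}
	Exactly one allocation rule satisfies \textbf{CE} and \textbf{BC}, namely the BCE rule.

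	In addition, \eqref{eq:offset}--\eqref{eq:tree} produce this same rule for every choice of spanning forests, and the rule satisfies \textbf{S}.
\end{theorem}

The proof needs one observation about induced subnetworks.

\subsection{Splitting lemma}

For a player~$i$ and a network~$g$, let
\[
	\HH_i(g)\;=\;\bigl\{\,g|_T \;:\; i\in T\subseteq N\,\bigr\}.
\]
This is a \emph{set of networks}: a network induced by several coalitions is counted once.
It contains $g=g|_N$, and all its other members have fewer links than~$g$.

\begin{lemma}\label{lem:split}
	If $\{i,j\}\in g$, then $\HH_i(g)$ is the disjoint union of $\HH_i(g_{-j})$ and
	\[
		\HH_{ij}(g)\;=\;\bigl\{\,g|_T \;:\; \{i,j\}\subseteq T\subseteq N\,\bigr\}.
	\]
\end{lemma}

\begin{proof}
	Since $(g_{-j})|_T=g|_{T\setminus\{j\}}$, the members of $\HH_i(g_{-j})$ are the networks $g|_T$ with $i\in T$ and $j\notin T$.
	Together with $\HH_{ij}(g)$, they make up $\HH_i(g)$.
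	None of them contains the link $\{i,j\}$, whereas every member of $\HH_{ij}(g)$ does.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
	\textit{Existence.}\;
	Fix $w$.
	By recursion on the number of links, define the \emph{dividend} of player $i\in C\in N/g$ at the network~$g$ as
	\begin{equation}\label{eq:dividend}
		d_i(g)\;=\;\frac{1}{|C|}\Bigl[w(C,g)-\sum_{k\in C}\;\sum_{h\in\HH_k(g)\setminus\{g\}}d_k(h)\Bigr].
	\end{equation}
	For $g=\emptyset$, the inner sums are empty.
	The right-hand side is the same for all $i\in C$, so \emph{players who are linked in a network have equal dividends at that network}.
	Put
	\begin{equation}\label{eq:rule}
		\varphi^*_i(w,g)\;=\;\sum_{h\in\HH_i(g)}d_i(h).
	\end{equation}
	Summing \eqref{eq:dividend} over $i\in C$ and moving the double sum to the left gives $\sum_{i\in C}\varphi^*_i(w,g)=w(C,g)$, which is \textbf{CE}.
	For $\{i,j\}\in g$, Lemma~\ref{lem:split} gives the outer equalities in
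	\[
		\varphi^*_i(w,g)-\varphi^*_i(w,g_{-j})
		\;=\sum_{h\in\HH_{ij}(g)}d_i(h)
		\;=\sum_{h\in\HH_{ij}(g)}d_j(h)
		\;=\;\varphi^*_j(w,g)-\varphi^*_j(w,g_{-i}),
	\]
	and the middle one holds because $i$ and $j$ are linked in every $h\in\HH_{ij}(g)$.
	This is \textbf{BC}.

	\smallskip\noindent\textit{Uniqueness and forest-independence.}\;
	Let $\varphi$ be any rule satisfying \textbf{CE} and \textbf{BC}, and let $\psi$ be the rule given by \eqref{eq:offset}--\eqref{eq:tree} for any choice of spanning forests.
	We show $\varphi(w,g)=\psi(w,g)$, assuming this for all networks with fewer links than~$g$ (a vacuous assumption for $g=\emptyset$).
	Let $C\in N/g$.
	For each non-root $j\in C$, \textbf{BC}, the assumption, and \eqref{eq:offset} yield
	\[
		\varphi_j(w,g)-\varphi_{p(j)}(w,g)
		\;=\;\psi_j(w,g_{-p(j)})-\psi_{p(j)}(w,g_{-j})
		\;=\;\gamma_j-\gamma_{p(j)}.
	\]
	So $\varphi_i(w,g)-\gamma_i$ is constant on~$C$.
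	By \textbf{CE}, the constant is $\bigl[w(C,g)-\sum_{k\in C}\gamma_k\bigr]/|C|$, and \eqref{eq:tree} gives $\varphi_i(w,g)=\psi_i(w,g)$ for $i\in C$.

	Taking $\varphi=\varphi^*$ shows that every choice of forests produces $\varphi^*$; in particular, the BCE rule is $\varphi^*$ and satisfies both axioms.
	Taking $\psi=\bce$ shows that no other rule does.

	\smallskip\noindent\textit{Symmetry.}\;
	A permutation $\pi$ carries the links and components of $g$ to those of $\pi g$, and $\pi(g_{-j})=(\pi g)_{-\pi(j)}$.
	Hence the rule that pays $\bce_{\pi(i)}(\pi w,\pi g)$ to player~$i$ at $(w,g)$ inherits \textbf{CE} and \textbf{BC}, and so it is the BCE rule.
\end{proof}

%% ============================================================
\section{Properties of the BCE rule}\label{sec:properties}
%% ============================================================

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed for it.

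\subsection{BCE rule has a dividend representation and a closed form}

\citet[Section~6]{huettner2026} asks whether the BCE rule has a dividend representation and notes that no closed form is known.
The identity $\bce=\varphi^*$ answers the question.

\begin{corollary}\label{cor:dividend}
	With the dividends \eqref{eq:dividend}, $\bce_i(w,g)=\sum_{h\in\HH_i(g)}d_i(h)$ for all $w$, $g$, and~$i$.
\end{corollary}

The recursion disappears if dividends are indexed by coalitions.
Fix $w$ and~$g$.
For $S\subseteq N$ and $C\in S/g$, let
\[
	\Delta(C,S)\;=\;\sum_{T\subseteq S}(-1)^{|S\setminus T|}\sum_{K\in (C\cap T)/g}w(K,g|_T).
\]
No link of $g$ joins $C$ to $S\setminus C$, so each $K$ here is a component of $g|_T$ and its worth is defined.

\begin{proposition}\label{prop:closed}
	For every player~$i$,
	\[
		\bce_i(w,g)\;=\;\sum_{S\subseteq N}\;\sum_{C\in S/g:\; i\in C}\frac{\Delta(C,S)}{|C|}.
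	\]
\end{proposition}

The proof applies M\"obius inversion to payoffs, in the spirit of the value dividends of \citet{besner2019}.
Similar alternating sums, taken over the players of a cycle, occur in the proof of \citet[Lemma~4]{huettner2026}.

\begin{proof}
	For $i\in S\subseteq N$, set
	\[
		\delta_i(S)\;=\sum_{T:\; i\in T\subseteq S}(-1)^{|S\setminus T|}\,\bce_i(w,g|_T).
	\]
	Since $\sum_{S:\,T\subseteq S\subseteq N}(-1)^{|S\setminus T|}$ is $1$ for $T=N$ and $0$ otherwise, $\sum_{S\ni i}\delta_i(S)=\bce_i(w,g)$.
	It remains to show that $\delta_i(S)=\Delta(C,S)/|C|$ whenever $i\in C\in S/g$.

	If $\{i,j\}\in g|_S$, pairing each $T\ni j$ with $T\setminus\{j\}$ gives
	\[
		\delta_i(S)\;=\sum_{T:\;\{i,j\}\subseteq T\subseteq S}(-1)^{|S\setminus T|}\Bigl[\bce_i(w,g|_T)-\bce_i\bigl(w,(g|_T)_{-j}\bigr)\Bigr].
	\]
	By \textbf{BC} at $g|_T$, each bracket is unchanged when $i$ and $j$ are swapped, so $\delta_i(S)=\delta_j(S)$.
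	Thus $\delta_k(S)$ is the same for all $k\in C$.
	Finally, \textbf{CE} at each $g|_T$ gives
	\[
		\sum_{k\in C}\delta_k(S)\;=\;\sum_{T\subseteq S}(-1)^{|S\setminus T|}\sum_{k\in C\cap T}\bce_k(w,g|_T)\;=\;\Delta(C,S).\qedhere
	\]
\end{proof}

If $g$ is complete, then $C=S$ throughout, and $\Delta(S,S)$ is the Harsanyi dividend of $S$ in the TU game that gives each nonempty $T$ the worth $w(T,g|_T)$.
The formula is then the Shapley value of that game, in agreement with \citet[Proposition~11]{huettner2026}.

\subsection{BCE and FCE rules collect from different subnetworks}\label{sec:fairness}

In \eqref{eq:dividend} and \eqref{eq:rule}, replace every family $\HH_i(g)$ and $\HH_k(g)$ by the set of all subnetworks of~$g$.
\textbf{CE} holds as before.
Cutting a link now costs each of its ends the dividends of the subnetworks containing that link, so \textbf{F} holds too.
This is the classical construction, and by the uniqueness result of \citet{navarro2007} it yields the FCE rule.

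\begin{example}
	In Figure~\ref{fig:intro}, the three proper subnetworks of~$g$ pay the same dividends under both constructions.
	Under fairness, however, player~$3$ collects her dividend from the network $\{\{1,2\}\}$ at~$g$ as well.
	Nothing is left for $g$ to pay out, and the payoffs are $(0,0,1)$ instead of $(\tfrac13,\tfrac13,\tfrac13)$.
\end{example}

%% ============================================================
\section{Concluding remarks}\label{sec:conclusion}
%% ============================================================

The equations of balanced contributions look overdetermined, because a component may have many more links than players.
In terms of dividends, they all follow from one requirement, that dividends be equal within components, and this leaves exactly one free number for each equation of component efficiency.
The BCE and FCE rules differ only in the subnetworks from which a player collects.

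We have not addressed the non-cooperative implementation of the BCE rule, which \citet{huettner2026} also raises.
Proposition~\ref{prop:closed} may be a useful starting point for that question.

%% ============================================================
\appendix
\section{Notation}
%% ============================================================

\begin{center}\small
	\begin{tabular}{@{}ll@{}}
		\toprule
		\textbf{Symbol} & \textbf{Meaning} \\
		\midrule
		$g|_T$, \; $g_{-j}$ & Links of $g$ inside $T$; links of $g$ not involving $j$ \\
		$T/g$ & Components of $g|_T$ that lie in $T$ \\
		$w(C,g)$ & Worth of the component $C$ of $g$ \\
		$p(j)$, \; $\gamma_j$ & Parent and offset of $j$ in the tree recursion \eqref{eq:offset} \\
		$\HH_i(g)$, \; $\HH_{ij}(g)$ & Subnetworks induced by coalitions containing $i$; containing $i$ and $j$ \\
		$d_i(g)$, \; $\varphi^*$ & Dividend \eqref{eq:dividend} and the resulting rule \eqref{eq:rule} \\
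		$\Delta(C,S)$ & Amount shared by $C\in S/g$ in Proposition~\ref{prop:closed} \\
		\bottomrule
	\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem[Besner(2019)]{besner2019}
M.~Besner.
Value dividends, the Harsanyi set and extensions, and the proportional Harsanyi payoff.
MPRA Paper 92326, 2019.

\bibitem[Harsanyi(1959)]{harsanyi1959}
J.~C. Harsanyi.
A bargaining model for the cooperative $n$-person game.
In A.~W. Tucker and R.~D. Luce, editors, \emph{Contributions to the Theory of Games IV}, pages 325--355. Princeton University Press, 1959.

\bibitem[Harsanyi(1963)]{harsanyi1963}
J.~C. Harsanyi.
A simplified bargaining model for the $n$-person cooperative game.
\emph{International Economic Review}, 4:194--220, 1963.

\bibitem[Huettner(2026)]{huettner2026}
F.~Huettner.
Balanced contributions in networks and games with externalities.
arXiv:2604.13794, 2026.

\bibitem[Jackson and Wolinsky(1996)]{jackson1996}
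M.~O. Jackson and A.~Wolinsky.
A strategic model of social and economic networks.
\emph{Journal of Economic Theory}, 71:44--74, 1996.

\bibitem[Myerson(1977)]{myerson1977}
R.~B. Myerson.
Graphs and cooperation in games.
\emph{Mathematics of Operations Research}, 2:225--229, 1977.

\bibitem[Myerson(1980)]{myerson1980}
R.~B. Myerson.
Conference structures and fair allocation rules.
\emph{International Journal of Game Theory}, 9:169--182, 1980.

\bibitem[Navarro(2007)]{navarro2007}
N.~Navarro.
Fair allocation in networks with externalities.
\emph{Games and Economic Behavior}, 58:354--364, 2007.

\bibitem[Slikker(2007)]{slikker2007}
M.~Slikker.
Bidding for surplus in network allocation problems.
\emph{Journal of Economic Theory}, 137:493--511, 2007.

\end{thebibliography}

\end{document}
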